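\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cpi}{\mathcal{C}_{\pi}}
\newcommand{\Lgp}{L_{\mathrm{gp}}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Finite axiomatizability for profinite groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pro-$\pi$ group of finite rank, where $\pi$ is a finite set of primes, is finitely axiomatizable (FA) among all profinite groups if and only if it is FA among pro-$\pi$ groups and its open subgroups satisfy the Oger--Sabbagh condition. No solubility is assumed. A compact open subgroup of a $p$-adic linear algebraic group is FA if and only if its Lie algebra $\g$ is defined over a number field and $\ZZ(\g)\subseteq\g'$. We also answer a question of Nies, Segal and Tent: a finitely presented metabelian pro-$p$ group need not be FA among pro-$p$ groups, even when the $p$-adic power maps are added to the language.
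\end{abstract}
\maketitle

\section{Introduction}

No first-order sentence distinguishes an infinite group from all other groups, but a sentence may well distinguish it from all other \emph{profinite} groups. Following Nies, Segal and Tent \cite{NST}, we call a profinite group $G$ \emph{finitely axiomatizable}, or \emph{FA}, in a class $\mathcal{C}$ if $G$ satisfies a sentence whose only model in $\mathcal{C}$, up to topological isomorphism, is $G$. Unless we say otherwise, the class consists of all profinite groups and the language is the language $\Lgp$ of group theory.

Let $\pi$ be a finite set of primes, and let $\Cpi$ be the class of pronilpotent pro-$\pi$ groups. The central result of \cite{NST}, Theorem 1.6, concerns a $\Cpi$ group $G$ of finite rank. It says that $G$ is FA in $\Cpi$ with respect to the language $L_\pi$, which has a symbol for each power map $x\mapsto x^\lambda$ with $\lambda\in\Z_\pi=\prod_{p\in\pi}\Z_p$. It also says that $\Lgp$ suffices if $G$ has an \emph{$\Lgp$-presentation}. This is a formula $\psi$, satisfied by a generating tuple $\ol g$ of $G$, such that whenever $\psi(\ol h)$ holds in $H\in\Cpi$ there is an epimorphism $G\to H$ taking $\ol g$ to $\ol h$. Such a formula exists when $G$ is \emph{strictly finitely presented}, that is, has a finite presentation whose relators are ordinary group words.

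Three restrictions appear here: on the class, on the presentation and on the rank. We examine them in turn.

\subsection{From pro-$\pi$ groups to all profinite groups}

Write $\Delta(H)/H'$ for the torsion subgroup of $H/H'$. The condition $\ZZ(H)\subseteq\Delta(H)$ was introduced by Oger and Sabbagh \cite{OS}. Its validity in all subgroups of finite index characterizes the polycyclic-by-finite groups that are FA among finitely generated groups (Oger \cite{O}, Lasserre \cite{L}).

The profinite analogue for nilpotent groups is \cite{NST}, Theorem 1.7. The case of soluble pro-$p$ groups of finite rank, Problem 1 of that paper, was settled by Segal \cite{S1}. Both results assume a form of finite presentability. Among insoluble groups of finite rank, particular families are known to be FA: the groups $\mathrm{SL}_n(\Z_p)$, $\mathrm{PSL}_n(\Z_p)$ and $\mathrm{SL}_n^1(\Z_p)$ for $p\nmid 2n$ (\cite{NST}, Theorem 1.8), and Chevalley groups over unramified $p$-adic rings (Segal and Tent \cite{ST}). Conte and Klopsch \cite{CK} showed that rank and dimension are first-order properties within the class of pro-$\pi$ groups.

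Our first theorem covers every pro-$\pi$ group $G$ of finite rank, and so every compact $p$-adic analytic group. Such a group has a $\Q_p$-Lie algebra $\g_p$ for each $p\in\pi$; we write $\g_p'$ for its derived algebra.

\begin{theorem}\label{main}
Let $G$ be a pro-$\pi$ group of finite rank. The following are equivalent:

\emph{(a)} $G$ satisfies a sentence all of whose profinite models are pro-$\pi$ groups of finite rank;

\emph{(b)} $G$ satisfies a sentence whose profinite models of finite rank involve only finitely many primes between them;

\emph{(c)} $\ZZ(H)\subseteq\Delta(H)$ for every open subgroup $H$ of $G$;

\emph{(d)} $\ZZ(\g_p)\subseteq\g_p'$ for every $p\in\pi$.

\noindent Hence $G$ is FA if and only if it satisfies \emph{(c)} and is FA in the class of pro-$\pi$ groups.
\end{theorem}

\begin{corollary}\label{pres}
Let $G$ be a pro-$\pi$ group of finite rank. Suppose that $G$ is strictly finitely presented, or more generally that some open $\Cpi$ subgroup of $G$ has an $\Lgp$-presentation. Then $G$ is FA if and only if it satisfies \emph{(c)}.
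\end{corollary}

\subsection{Dispensing with presentations}

Some hypothesis is needed in Corollary \ref{pres}, because uncountably many nilpotent groups satisfy (c) (\cite{NST}, \S7.2). For algebraic groups we can say exactly what it should be. A $\Q_p$-Lie algebra is \emph{defined over a number field} if it has a basis whose structure constants are algebraic over $\Q$.

\begin{theorem}\label{alg}
For each $p\in\pi$ let $\mathbf{G}_p$ be a linear algebraic group over $\Q_p$, not necessarily connected, with Lie algebra $\g_p$. Let $G$ be a compact open subgroup of $\prod_{p\in\pi}\mathbf{G}_p(\Q_p)$. Then $G$ is FA if and only if each $\g_p$ is defined over a number field and satisfies $\ZZ(\g_p)\subseteq\g_p'$.

In that case, every profinite group having an open subgroup in common with $G$ is FA.
\end{theorem}

\begin{corollary}\label{algcor}
\emph{(i)} Every compact $p$-adic analytic group with semisimple Lie algebra is FA.

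\emph{(ii)} Let $\mathbf{G}$ be a linear algebraic group over $\Q$ of positive dimension, with Lie algebra $\g$, and let $\varpi$ be any non-empty set of primes. Then $\prod_{p\in\varpi}\mathbf{G}(\Z_p)$ is FA if and only if $\varpi$ is finite and $\ZZ(\g)\subseteq\g'$.

\emph{(iii)} A finitely generated nilpotent $\Cpi$ group is FA if and only if each of its Lie algebras $\g_p$ is defined over a number field and satisfies $\ZZ(\g_p)\subseteq\g_p'$.
\end{corollary}

\subsection{Groups of infinite rank}

Problem 2(a) of \cite{NST} asks whether the first half of their central theorem survives without the hypothesis of finite rank. Certain groups of infinite rank are known to be FA, including some relatively free soluble pro-$p$ groups (see \cite{S2}). In general the answer is no.

\begin{theorem}\label{inf}
For every prime $p$ there is a finitely presented metabelian pro-$p$ group that is not FA with respect to $L_{\{p\}}$, even in the class of finitely presented metabelian pro-$p$ groups.
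\end{theorem}

\subsection{Some problems}

Our results leave three matters open. First, when the Lie algebra is not algebraic we have no arithmetic criterion for being FA among pro-$p$ groups; that of Theorem \ref{alg} is then not necessary (\S\ref{transsec}).

\medskip\noindent\textbf{Problem 1.} Is it still sufficient?

\medskip\noindent\textbf{Problem 2.} Can a profinite group of finite rank that involves infinitely many primes be FA?

\medskip Finally, the presentation in Theorem \ref{inf} is not a strict one. So Problems 2(b) and 3 of \cite{NST}, on strictly finitely presented groups and on free pro-$p$ groups, are not settled here.

\subsection{Organization of the paper}

Section \ref{defsec} constructs a formula that recognizes the prime $p$. Section \ref{extsec} shows that, in finite rank, being FA passes to finite extensions. The positive parts of Theorems \ref{main} and \ref{alg} are proved in Sections \ref{ranksec} and \ref{algsec}. Their negative parts, and Theorem \ref{inf}, are in Section \ref{negsec}.

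\section{Definable subgroups}\label{defsec}

As in \cite{NST}, \S2, we write $\kappa(\ol g;G)$ for the subset of $G$ defined by a formula $\kappa$ with parameters $\ol g$, and $\mathrm{s}(\kappa)$ for the assertion that this subset is a subgroup. We use the following consequence of the work of Nikolov and Segal.

\begin{theorem}[\cite{NST}, Theorem 2.1]\label{NS}
Let $U$ be a subgroup of finite index in a finitely generated profinite group $G$. Then $U$ is open, and $U=\kappa(\ol g;G)$ for a formula $\kappa$ that defines a closed set in every profinite group, whatever the parameters. Every homomorphism from $G$ to a profinite group is continuous.
\end{theorem}

We identify a uniform pro-$p$ group with its $\Z_p$-Lie lattice (\cite{DDMS}, Chapters 4 and 9), so that $x^\lambda=\lambda x$. The Lie bracket is written $(x,y)$ and the group commutator $[x,y]$. Put $q=\prod_{p\in\pi}p$. A group $W=\prod_{p\in\pi}W_p$ with each $W_p$ a uniform pro-$p$ group is \emph{semi-uniform}. We then call $W^{q^3}=\prod W_p^{p^3}$ a \emph{small} group.

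\begin{lemma}\label{small}
In a pro-$\pi$ group $G$ of finite rank, every open subgroup contains a small open subgroup that is characteristic in $G$.
\end{lemma}

\begin{proof}
For each $p\in\pi$ take a Sylow pro-$p$ subgroup $P$; its Frattini subgroup $\Phi(P)$ is open in $P$. Inside the given subgroup, choose an open characteristic subgroup $N$ of $G$ with $N\cap P\le\Phi(P)$ for every $p$. By Tate's theorem (\cite{H}, IV.4.7), applied to the finite quotients of $G$, the group $N$ has a normal $p$-complement for every $p$. So $N$ is pronilpotent. Each of its Sylow subgroups has an open characteristic uniform subgroup (\cite{DDMS}, Corollary 4.3), and the lemma follows.
\end{proof}

Let $U=\prod U_p$ be a small open subgroup of $G$, and let $\Lambda_p$ be the Lie lattice of $U_p$. The Lie algebras of $G$ are $\g_p=\Q_p\otimes\Lambda_p$.

\begin{lemma}\label{width}
Let $U$ be a small pro-$p$ group, with Lie lattice $\Lambda$ spanned by $a_1,\ldots,a_d$. For $n\ge0$ put $D_n=p^n(\Lambda,\Lambda)$.

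\emph{(i)} $D_n$ is a closed normal subgroup of $U$, and for $x,y\in U$ we have $[x,y]\in D_n$ if and only if $(x,y)\in D_n$.

\emph{(ii)} If $y_i=a_i^{p^n}$, then $D_n=\{[y_1,u_1]\cdots[y_d,u_d]\mid u_1,\ldots,u_d\in U\}$.

\noindent In particular $\ZZ(U)=\ZZ(\Lambda)$ and $U'=(\Lambda,\Lambda)$.
\end{lemma}

\begin{proof}
(i) Since $\Lambda$ is $p^3$ times a Lie lattice, $(D_n,\Lambda)\subseteq D_{n+3}$. In the Campbell--Hausdorff series for $xy$, the term of degree $m\ge2$ is a combination of left-normed brackets beginning with $(x,y)$, with coefficients in $p^{-2(m-1)}\Z_p$ (\cite{DDMS}, Theorem 6.28). Hence
\[
(x,y)\in D_{n+3}\ \Longrightarrow\ xy\in x+y+D_{n+1}.
\]
For $x\in U$ and $w\in D_n$ this gives
\[
xw\in x+w+D_{n+1},\qquad x^{-1}(x+w)\in w+D_{n+1}.
\]
So $D_n$ is a subgroup, its additive and multiplicative cosets agree, and the two operations agree on $D_n/D_{n+1}$.

Now $x^y=x+(x,y)+\frac1{2!}((x,y),y)+\cdots$. If $(x,y)\in D_n$, then $x^y=x+w$ with $w\in(x,y)+D_{n+1}$. Therefore
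\begin{equation}\label{comm}
(x,y)\in D_n\ \Longrightarrow\ [x,y]\in(x,y)+D_{n+1}.
\end{equation}
As $\bigcap D_n=0$, this proves (i). It also shows that $D_n/D_{n+1}$ is central in $U/D_{n+1}$.

(ii) The right-hand side is a closed subset of $D_n$. Let $z\in D_n$, and suppose that $z=\prod[y_i,u_i]\cdot w$ with $w\in D_{n+j}$; for $j=0$ we may take all $u_i=1$. Write $w=\sum(y_i,v_i)$ with $v_i\in p^j\Lambda$. We have $[y_i,u_iv_i]=[y_i,v_i][y_i,u_i]^{v_i}$. Modulo $D_{n+j+1}$, the element $[y_i,v_i]$ is central and $v_i$ centralizes $D_n$. By (\ref{comm}),
\[
\prod[y_i,u_iv_i]\equiv\prod[y_i,u_i]\cdot\prod[y_i,v_i]\equiv z\pmod{D_{n+j+1}}.
\]
By induction on $j$, the element $z$ is a limit of elements of the right-hand side.
\end{proof}

In \cite{NST}, \S5.5, the prime $p$ is detected in a nilpotent group by comparing the actions of $x$ and $x^p$ on the second centre. Lemma \ref{width} lets us make a similar comparison without nilpotency. For a fixed $d$, put
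\begin{align*}
\nu(\ol y,x)&\equiv\forall u\,\exists u_1,\ldots,u_d.\ [x,u]=[y_1,u_1]\cdots[y_d,u_d],\\
\mathrm{sep}_p(x)&\equiv\exists\ol y.\ \mathrm{s}(\nu(\ol y,-))\wedge\nu(\ol y,x^p)\wedge\neg\nu(\ol y,x).
\end{align*}

\begin{lemma}\label{sep}
\emph{(i)} In a profinite group, no $p'$-element satisfies $\mathrm{sep}_p$.

\emph{(ii)} Let $U=\prod U_\ell$ be small, with $\dim U_p\le d$. Every non-central element of $U_p\ZZ(U)$ satisfies $\mathrm{sep}_p$ in $U$.
\end{lemma}

\begin{proof}
(i) The formula $\nu(\ol y,-)$ defines a closed set, and a $p'$-element $x$ lies in every closed subgroup containing $x^p$.

(ii) Let $x_p$ be the $p$-component of the given element $x$, and apply Lemma \ref{width} to $U_p$. There is an $n\geq1$ such that $(x_p,\Lambda_p)$ is contained in $D_{n-1}$ but not in $D_n$. For $y_i=a_i^{p^n}$, the set $\nu(\ol y;U)$ is the preimage of the centre of $U/D_n$. It is a subgroup that contains $x^p$ and does not contain $x$.
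\end{proof}

\section{Finite extensions}\label{extsec}

Theorem 3.1 of \cite{NST} gives conditions under which a finite extension of an FA group is FA. In finite rank no conditions are needed. We begin with a standard rigidity argument.

\begin{lemma}\label{rigid}
There are only finitely many conjugacy classes of homomorphisms from a finite group $F$ to a compact $p$-adic analytic group $X$.
\end{lemma}

\begin{proof}
Let $W$ be an open normal uniform subgroup of $X$, with Lie lattice $\Lambda$, and put $W_n=W^{p^n}$. The section $W_n/W_{2n}$ is the $X$-module $p^n\Lambda/p^{2n}\Lambda$. Let $p^e$ be the $p$-part of $|F|$, and suppose that $\rho,\rho':F\to X$ agree modulo $W_n$, where $n>2e$.

Then $c(g)=\rho'(g)\rho(g)^{-1}$ is a cocycle in $p^n\Lambda/p^{2n}\Lambda$, so $p^{-e}c$ is a cocycle in $p^{n-e}\Lambda/p^{2n-e}\Lambda$. Since $p^e$ kills $H^1$, the cocycle $c$ is a coboundary in the latter module, and hence in $W_{n-e}/W_{2n-2e}$. So after conjugation by an element of $W_{n-e}$, the map $\rho'$ agrees with $\rho$ modulo $W_{2n-2e}$. As $2n-2e>n$, we can iterate, and the product of the conjugating elements converges. Thus homomorphisms that agree modulo $W_{2e+1}$ are conjugate.
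\end{proof}

\begin{theorem}\label{ext}
Let $G$ be a pro-$\pi$ group of finite rank. If some open subgroup of $G$ is FA, then so is $G$.
\end{theorem}

\begin{proof}
Let $G_0$ be that subgroup, of index $n$. By Theorem \ref{NS}, $G$ satisfies a sentence each of whose profinite models $H$ contains a copy of $G_0$ as an open subgroup of index $n$. We show that there are only finitely many such $H$ up to isomorphism. This suffices, because non-isomorphic finitely generated profinite groups are distinguished by a sentence \cite{JL}.

The core of $G_0$ in $H$ is one of the finitely many open subgroups of $G_0$ of index at most $n!$. By Lemma \ref{small}, $H$ is therefore an extension of a small group $U$ by a finite group $F$, with finitely many possibilities for $U$ and $F$.

The group $\mathrm{Out}(U_p)$ is a quotient of the closed linear group $\mathrm{Aut}(\Lambda_p)$, so it is compact $p$-adic analytic. By Lemma \ref{rigid}, there are finitely many maps $F\to\mathrm{Out}(U)=\prod\mathrm{Out}(U_p)$ up to conjugacy. For each of them the number of extensions is at most $|H^2(F,\ZZ(U))|$, which is finite because $\ZZ(U)$ is a finitely generated $\Z_\pi$-module. Finally, abstract isomorphisms between these extensions are topological by Theorem \ref{NS}.
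\end{proof}

\section{Profinite groups of finite rank}\label{ranksec}

\begin{proposition}\label{key}
Let $U$ be a small group satisfying condition \emph{(d)} of Theorem \ref{main}. Then $U$ satisfies a sentence $\sigma_U$ such that every profinite model $V$ of $\sigma_U$ is semi-uniform, with $\dim V_p=\dim U_p$ for all $p\in\pi$.
\end{proposition}

\begin{proof}
Fix $d\ge\max\dim U_p$. By (d) and Lemma \ref{width}, there is a $\pi$-number $e$ with $\ZZ(U)^e\le U'$, and every element of $U'$ is a product of $d$ commutators. The subgroup $C_p=U_p\ZZ(U)$ is the centralizer of a finite generating tuple for $\prod_{\ell\ne p}U_\ell$. So, by Lemma \ref{sep}(ii), $U$ satisfies the sentence asserting that there are tuples of these lengths whose centralizers $C_p$ $(p\in\pi)$ have the following properties:
\begin{enumerate}
\item the $C_p$ commute pairwise, and their product is the whole group;
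\item every element of $C_p$ is central in the whole group or satisfies $\mathrm{sep}_p$;
\item the $e$th power of every central element is a product of $d$ commutators.
\end{enumerate}

Let $V$ be a profinite model of this sentence. By (2) and Lemma \ref{sep}(i), every $p'$-element of the closed subgroup $C_p$ is central in $V$. So the image of $C_p$ in $V/\ZZ(V)$ is a pro-$p$ group, and $V/\ZZ(V)\in\Cpi$ by (1). Hence $V$ is pronilpotent, and $V=P\times Q$ with $P\in\Cpi$ and $Q$ a central pro-$\pi'$ group. Now (3) gives $Q^e\le Q\cap V'=1$, so $Q=1$ and $V\in\Cpi$.

Within $\Cpi$, being semi-uniform with prescribed dimensions is expressed by a sentence (\cite{NST}, \S\S5.1, 5.2 and 5.4). We add this sentence to obtain $\sigma_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{width}, condition (d) is equivalent to $\ZZ(U)\subseteq\Delta(U)$, for any small open subgroup $U$. Thus (c) implies (d). Conversely, assume (d), let $H$ be open, and choose a small open $U\le H$. An element of $\ZZ(H)$ has a power in $\ZZ(U)$, and hence a power in $U'\le H'$. So (c) holds.

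Assume (d) again, and write a small open normal subgroup as $U=\kappa(\ol g;G)$, using Theorem \ref{NS}. Let $\sigma$ assert that, for some parameters, $\kappa$ defines a normal subgroup $V$ of index $|G:U|$ that satisfies $\sigma_U$. In a profinite model of $\sigma$, the subgroup $V$ is closed, so it is semi-uniform by Proposition \ref{key}. Its index is a $\pi$-number. This proves (a).

Clearly (a) implies (b), and (b) implies (d) by Proposition \ref{central} below. For the last assertion, note that an FA group satisfies (b). Conversely, if $\tau$ determines $G$ among pro-$\pi$ groups and (c) holds, then $\sigma\wedge\tau$ determines $G$ among all profinite groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pres}]
If $G$ is strictly finitely presented, then so are its open normal subgroups, by Reidemeister--Schreier. So in either case there is an open subgroup $G_0\in\Cpi$ with an $\Lgp$-presentation. The necessity of (c) is part of Theorem \ref{main}.

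Assume (c), and form the sentence $\sigma$ above for $G_0$. Add to it the assertion that the finite quotient by $V^q$, the set of $q$th powers in $V$, is nilpotent. In a profinite model $H$ we have $V^q=\Phi(V)\le\Phi(H)$. So $H/\Phi(H)$ is nilpotent, and $H\in\Cpi$. Since $G_0$ is FA in $\Cpi$ (\cite{NST}, Theorem 1.6), it is FA. Now apply Theorem \ref{ext}.
\end{proof}

\section{Algebraic groups}\label{algsec}

\subsection{Some preliminaries}

Let $\mathbb{K}_p$ be the field of algebraic numbers in $\Q_p$. We use three known facts.

\medskip\noindent\textbf{(F1)} $\mathbb{K}_p$ is an elementary subfield of $\Q_p$, and $\Z_p$ is definable in $\Q_p$ (see \cite{PRo}). In particular, the $\mathbb{K}_p$-points of a variety over $\mathbb{K}_p$ are dense in its $\Q_p$-points.

\medskip\noindent\textbf{(F2)} Let $\mu_n\to\mu$ be Lie brackets on $\Q_p^d$, with each $\mu_n$ isomorphic to $\mu$ over $\ol{\Q}_p$. Then for large $n$ we have $\mu_n=g_n\mu$, where $g_n\in\mathrm{GL}_d(\Q_p)$ and $g_n\to1$. Indeed, the map from $\mathrm{GL}_d$ to the orbit of $\mu$ is smooth, so it is open on $\Q_p$-points (\cite{PR}, \S3.1).

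\medskip\noindent\textbf{(F3)} The orbit of a semisimple bracket $\mu$ is Zariski open in the variety of Lie brackets \cite{NR}. So by (F2), every Lie bracket close to $\mu$ is isomorphic to $\mu$ over $\Q_p$.

\subsection{A substitute for a presentation}

\begin{proposition}\label{rel}
Let $U$ be a uniform pro-$p$ group whose Lie algebra $\g$ is defined over a number field and is the Lie algebra of a linear algebraic group over $\Q_p$. Then there are a tuple $\ol a$ in $U$, a finite set $\mathcal{R}$ of group words vanishing on $\ol a$, and an integer $n\geq1$, with the following property. If $V$ is a uniform pro-$p$ group, $\mathcal{R}$ vanishes on a tuple $\ol b$ in $V$, and
\begin{equation}\label{close}
(V/V^{p^n},\ol b)\cong(U/U^{p^n},\ol a),
\end{equation}
then $V\cong U$.
\end{proposition}

\begin{proof}
\emph{Step 1: the relations.} To be the Lie algebra of a subgroup of $\mathrm{GL}_m$ cut out by polynomials of bounded degree is a first-order condition on structure constants. By (F1), $\g$ is therefore the Lie algebra of a connected group $\mathbf{G}$ defined over $\mathbb{K}_p$. We identify an open subgroup of $U$ with an open subgroup of $\mathbf{G}(\Q_p)$.

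Take a Levi decomposition $\mathbf{G}=\mathbf{N}\rtimes\mathbf{S}\mathbf{T}$ over $\mathbb{K}_p$, where $\mathbf{N}$ is unipotent, $\mathbf{S}$ is semisimple and $\mathbf{T}$ is a torus commuting with $\mathbf{S}$. Thus $\g=\n\rtimes(\s\oplus\tor)$. By (F1) there are elements $s_i\in\mathbf{S}(\mathbb{K}_p)\cap U$ and $t_j\in\mathbf{T}(\mathbb{K}_p)\cap U$ whose logarithms form bases of $\s$ and $\tor$. The letter $r$ will range over these elements. Let $k\subseteq\mathbb{K}_p$ be a number field over which all this is defined.

The $k$-form $\n_k$ of $\n$ is a finite-dimensional nilpotent Lie algebra over $\Q$. Choose a full $\Z$-lattice $X$ in it, divisible enough that $\Gamma=\exp X$ is a subgroup of $\mathbf{N}(k)\cap U$. Then $\Gamma$ is a finitely generated nilpotent group with Mal'cev completion $\mathbf{N}(k)$. It has a finite presentation on generators $x_i$ whose logarithms span $X$. Since each $r$ normalizes $\n_k$, there is an $e\geq1$ such that each $r^{-1}x_i^er$ lies in $\Gamma$, and so equals a word $w_{r,i}(\ol x)$.

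Let $\ol a=(\ol x,\ol s,\ol t)$. Let $\mathcal{R}$ express the relations of $\Gamma$, together with
\begin{equation}\label{rels}
r^{-1}x_i^er=w_{r,i}(\ol x),\qquad[t_i,t_j]=[t_i,s_j]=1.
\end{equation}

\emph{Step 2: a convergent sequence.} Suppose that no $n$ works. For each $n$, take a counterexample $(V_n,\ol b_n)$ to the statement with $3n$ in place of $n$. In a uniform group we have, modulo $p^n$,
\[
x+y\equiv(x^{p^n}y^{p^n})^{1/p^n},\qquad(x,y)\equiv[x^{p^n},y^{p^n}]^{1/p^{2n}}
\]
(\cite{DDMS}, \S\S4.3 and 4.5). So (\ref{close}) induces an isomorphism between the Lie lattices of $V_n$ and $U$ modulo $p^n$. Lift it to an identification of $\Z_p$-modules. The Lie algebra $\mathfrak{h}_n$ of $V_n$ is then the space $\g$ with a new bracket $\mu_n$. These brackets converge to the bracket $\mu$ of $\g$, and $\ol b_n\to\ol a$.

It suffices to prove that $\mathfrak{h}_n\cong\g$ for large $n$. For then (F2) gives an isomorphism close to the identity. This preserves the lattice, so $V_n\cong U$, a contradiction.

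\emph{Step 3: the radical.} Write $\ol b_n=(\ol x^{*},\ol s^{*},\ol t^{*})$. The map $x_i\mapsto x_i^*$ extends to a homomorphism $\Gamma\to V_n$. The closure of its image has a nilpotent Lie algebra. So the Mal'cev correspondence yields a homomorphism of $\Q$-Lie algebras $\varphi:\n_k\to\mathfrak{h}_n$ with $\varphi(\log x)=\log x^*$ for $x\in\Gamma$. By (\ref{rels}), $\varphi$ intertwines conjugation by $r$ with conjugation by $r^*$.

Extend $\varphi$ linearly to $\n_k\otimes_\Q\Q_p$. The inclusion $k\subseteq\Q_p$ singles out a factor $\Q_p$ of the algebra $k\otimes_\Q\Q_p$. Correspondingly, $\n=\n_k\otimes_k\Q_p$ is a direct factor of $\n_k\otimes_\Q\Q_p$, invariant under each $r$. Define a linear map $\psi:\g\to\mathfrak{h}_n$ by
\[
\psi|_\n=\varphi|_\n,\qquad\psi(\log r)=\log r^*.
\]
The same construction applied to $(U,\ol a)$ gives the identity map. Since $\ol b_n\to\ol a$, the maps $\psi$ tend to the identity, and are bijective for large $n$.

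Taking logarithms in the intertwining relation gives
\begin{equation}\label{act}
(\psi y,\psi z)=\psi(y,z)\qquad(y\in\n,\ z\in\s\oplus\tor).
\end{equation}
Also $\psi\tor$ centralizes $\psi\s+\psi\tor$, by (\ref{rels}). So $\mathfrak{r}=\psi(\n+\tor)$ is a soluble ideal of $\mathfrak{h}_n$, and $\psi:\n\rtimes\tor\to\mathfrak{r}$ is an isomorphism.

\emph{Step 4: a Levi subalgebra.} The structure constants of $\mathfrak{h}_n/\mathfrak{r}$ in the basis $(\log s_i^*)$ tend to those of $\s$. By (F3), $\mathfrak{h}_n/\mathfrak{r}\cong\s$ for large $n$. Let $\mathfrak{c}$ be the subalgebra generated by $\psi\s$, and let $\s^*$ be a Levi subalgebra of $\mathfrak{c}$. As $\mathfrak{c}+\mathfrak{r}=\mathfrak{h}_n$, we have $\mathfrak{h}_n=\mathfrak{r}\rtimes\s^*$ and $\s^*\cong\s$. Moreover, $\s^*$ centralizes $\psi\tor$.

Identify $\psi\n$ with $\n$. By (\ref{act}), $\mathfrak{c}$ and $\s$ have the same image $\s_0$ in $\mathrm{Der}(\n)$. This image is semisimple, so $\s^*$ also maps onto it. Each of $\s$ and $\s^*$ is the direct sum of $\s_0$ and a kernel. The two kernels are isomorphic, by uniqueness of the decomposition into simple ideals. Hence there is an isomorphism $\s\to\s^*$ compatible with the actions on $\n$. Together with $\psi|_{\n+\tor}$, it gives $\g\cong\mathfrak{h}_n$.
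\end{proof}

\subsection{Finite axiomatizability}

\begin{proof}[Proof of Theorem \ref{alg}]
The necessity of the two conditions follows from Theorem \ref{main} and Proposition \ref{trans} below.

Assume that they hold. Let $H$ be a profinite group having an open subgroup in common with $G$. Then $H$ has finite rank and involves finitely many primes; we enlarge $\pi$ to contain them, with $\g_p=0$ for the new primes. Let $U=\prod U_p$ be a small open subgroup of $H$. Proposition \ref{rel} gives $\ol a_p$ and $\mathcal{R}_p$ for each $U_p$, and an $n$ that works for all $p$.

Consider the conjunction of $\sigma_U$ with the following assertion about a group $V$: there are tuples $\ol b_p$ on which $\mathcal{R}_p$ vanishes, and there is an isomorphism $V/V^{q^n}\to U/U^{q^n}$ taking each $\ol b_p$ to $\ol a_p$. This is first-order, since in a semi-uniform group $V^{q^n}$ is the set of $q^n$th powers and has finite index.

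If $V$ is a profinite model, then $V$ is semi-uniform. Proposition \ref{rel}, applied to $V_p$ and the $p$-component of $\ol b_p$, shows that $V_p\cong U_p$. So $U$ is FA, and $H$ is FA by Theorem \ref{ext}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algcor}]
(i) A semisimple Lie algebra is the Lie algebra of its automorphism group and has trivial centre. It is defined over a number field by (F1) and (F3).

(ii) For finite $\varpi$ this is Theorem \ref{alg}. For infinite $\varpi$ the group is not FA, by \cite{NST}, Proposition 1.3(ii).

(iii) Let $T$ be the torsion subgroup of the group $G$, and let $U$ be a small open normal subgroup. Then $G/T$ is open in a product of unipotent groups $\mathbf{N}_p(\Q_p)$, and $G$ embeds as an open subgroup in $G/U\times G/T$. So Theorem \ref{alg} applies.
\end{proof}

\section{Some negative results}\label{negsec}

\subsection{Central factors}

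The next result is a profinite version of the obstruction found by Oger and Sabbagh \cite{OS} and Oger \cite{O}; compare \cite{S1}. We include a proof in the generality required.

\begin{proposition}\label{central}
Let $G$ be a pro-$\pi$ group of finite rank, with $\ZZ(\g_p)\not\subseteq\g_p'$ for some $p$. Then there are a finite quotient $F$ of $G$ and a non-zero $\Z F$-lattice $B$ such that each sentence true in $G$ is true in $(B/\ell B)\rtimes G$ for almost all primes $\ell$.
\end{proposition}

\begin{proof}
Let $U$ be a small open normal subgroup. The group $G$ acts on $\ZZ(\g_p)$ and on $\g_p/\g_p'$ through the finite group $G/U$. By Maschke's theorem, $\g_p=\mathfrak{a}\oplus\mathfrak{w}$ with $G$-invariant summands $0\ne\mathfrak{a}\subseteq\ZZ(\g_p)$ and $\mathfrak{w}\supseteq\g_p'$. Put
\[
A=\mathfrak{a}\cap\Lambda_p,\qquad W=(\mathfrak{w}\cap\Lambda_p)\times\prod_{p'\in\pi\smallsetminus\{p\}}U_{p'}.
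\]
These are closed normal subgroups of $G$, and $A\times W$ is open. The finite group $F=G/AW$ acts on the free $\Z_p$-module $A$. Let $B$ be the $\Z F$-submodule generated by a non-zero element of $A$.

Fix a non-principal ultrafilter on the primes, and denote ultrapowers by a star. Let $B^\dagger$ be the ultraproduct of the modules $B/\ell B$. By \L o\'s's theorem, it suffices to show that $B^\dagger\rtimes G^*\cong G^*$.

The group $E=\bigcap_{n\geq1}nA^*$ is a $\Q F$-module, so it is injective over $\Z F$. Write $A^*=E\oplus A_1$ as a $\Z F$-module. Then $G^*/W^*A_1$ is an extension of $E$ by $F$, which splits because $H^2(F,E)=0$. Hence $G^*=E\rtimes G_1$ for some subgroup $G_1$, and
\[
B^\dagger\rtimes G^*=(B^\dagger\oplus E)\rtimes G_1,
\]
where $G_1$ acts through $F$.

Now $B^\dagger$ is a $\Q F$-module of cardinality at most $2^{\aleph_0}$, killed by the annihilator of $A$ in $\Z F$. So each of its simple constituents occurs in $\Q\otimes A$. It occurs there $2^{\aleph_0}$ times, because $\Q\otimes A$ is a $\Q_pF$-module. The map $a\mapsto(\ell!\,a)_\ell$ extends to an embedding of $\Q\otimes A$ in $E$. Therefore $B^\dagger\oplus E\cong E$, as required.
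\end{proof}

\subsection{Transcendental parameters}\label{transsec}

\begin{proposition}\label{trans}
Let $G$ be a compact open subgroup of $\prod_{p\in\pi}\mathbf{G}_p(\Q_p)$. If $G$ is FA, then each $\g_p$ is defined over a number field.
\end{proposition}

\begin{proof}
Choose embeddings $\mathbf{G}_p\le\mathrm{GL}_m$ such that $G\le\prod\mathrm{GL}_m(\Z_p)$. For large $n$, the group $G$ is a finite union of cosets $g_j\prod K_p$, where
\[
K_p=\mathbf{G}_p(\Q_p)\cap(1+p^n\mathrm{M}_m(\Z_p)).
\]
Let $c$ list the entries of the $g_j$ and the coefficients of equations for the $\mathbf{G}_p$. Varying $c$ gives definable families of closed sets $K_p(c)$ and $G(c)$ in the disjoint union of the fields $\Q_p$.

Let $\sigma$ determine $G$. It is a first-order condition on $c$ that the $K_p(c)$ and $G(c)$ are matrix groups over $\Z_p$ and $\Z_\pi$ respectively, and that $G(c)\models\sigma$. By (F1), some $c'$ with entries in the fields $\mathbb{K}_p$ meets this condition. The group $G(c')$ is profinite, so $G(c')\cong G$, and $\g_p$ is isomorphic to the Lie algebra of $K_p(c')$.

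This Lie algebra is the set of limits of $\lambda^{-1}(x-1)$ with $x\in K_p(c')$ and $\lambda\to0$. It is thus a subspace of $\mathrm{M}_m(\Q_p)$ definable over $\mathbb{K}_p$. By (F1) it has a basis in $\mathrm{M}_m(\mathbb{K}_p)$.
\end{proof}

The proposition does not extend to all analytic groups. Let $\alpha,\beta$ be multiplicatively independent positive integers congruent to $1$ modulo $2p$. The pro-$p$ group
\[
\langle x,y,a\mid[x,y]=1,\ x^a=x^\alpha,\ y^a=y^\beta\rangle\cong\Z_p^2\rtimes\Z_p
\]
is FA by Corollary \ref{pres}. The ratio $\log\alpha/\log\beta$ of the non-zero eigenvalues of $\mathrm{ad}(\log a)$ is transcendental, by Mahler's theorem \cite{M}. So its Lie algebra is not defined over a number field.

\subsection{A metabelian group}

Let $K\cong\Z_p^2$ have basis $a,b$, and let $R=\F_p[[t]]$, with valuation $\val$. For $u\in1+tR$, map $K$ to $1+tR$ by $a\mapsto1+t$ and $b\mapsto u$. This defines a metabelian pro-$p$ group
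\[
G_u=R\rtimes K.
\]
For $P$ in the abstract group algebra $\F_p[K]$, let $P(u)\in R$ be its image. The \emph{length} of $P$ is the size of its support. Call $u$ \emph{generic} if $P(u)\ne0$ for all $P\ne0$. We shall see that no sentence separates a generic $G_u$ from its neighbours.

\begin{lemma}\label{generic}
With respect to Haar measure, almost every $u$ is generic.
\end{lemma}

\begin{proof}
Fix $k$ and $m$. It suffices to consider the elements $P$ of length at most $k$ whose image in
\[
\F_p[K/K^{p^m}]=\F_p[t,s]/(t^{p^m},s^{p^m})\qquad(a=1+t,\ b=1+s)
\]
is non-zero. Put $u=1+ty$ and $M=2p^m$. Then $P(u)$ is a power series in $y$ over $R$. The coefficient of $y^i$ is divisible by $t^i$, and some coefficient has valuation less than $M$. By Weierstrass preparation, $\val P(u)=w+\val f(y)$ for all $y\in R$, where $w<M$ and $f\in R[y]$ is monic of degree less than $M$.

If $\val P(u)\ge N>M$, then $\val(y-\xi)\ge N/M-1$ for some root $\xi$ of $f$. Such $u$ form a set of measure at most $Mp^{1-N/M}$.

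Take $N=p^n$ with $n$ large. The residue of $P(u)$ modulo $t^{N}$ depends only on $u$ and on the image of $P$ in $\F_p[K/K^{p^n}]$. There are at most $p^{(2n+1)k}$ such images. So the zeros of all our elements $P$ lie in a set of measure at most $Mp^{(2n+1)k+1-p^n/M}$, which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{uniform}
Let $u$ be generic, and let $k,N\ge1$. There is a neighbourhood $\Omega$ of $u$ such that
\[
P(v)\in P(u)(1+t^NR)
\]
for all $v\in\Omega$ and all $P$ of length at most $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ it is enough that $v\equiv u\pmod{t^N}$. Let $P$ have length $k>1$. If its support lies in one coset of $K^p$, then $P=gP_0^p$, where $g\in K$ and $P_0$ has length $k$. The conclusion for $g$ and $P_0$ implies that for $P$. After finitely many such steps, we may assume that $P=\sum_{i=1}^kc_ig_i$, where $(g_1,\ldots,g_k)$ lies in the compact set $Y$ of tuples whose entries are not all congruent modulo $K^p$. It suffices to find an $\Omega$ that works for all tuples near a given point of $Y$.

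Let $h_1,\ldots,h_j$ be the distinct entries of that point, so $j\ge2$. The series $h_i(u)$ are linearly independent over $\F_p$. Choose $m$ so that they remain independent modulo $t^{p^m}$. For $z_1,\ldots,z_j\in\F_p[[t^{p^m}]]$, not all zero, it follows that
\[
\val\Big(\sum h_i(u)z_i\Big)<\min\val z_i+p^m.
\]

If $(g_1,\ldots,g_k)$ is congruent to the given point modulo $K^{p^m}$, then
\[
P=\sum_{i=1}^jh_iP_i^{p^m},
\]
with each $P_i$ non-zero and of length less than $k$. Put $\gamma=\min\val(P_i(u)^{p^m})$. Then $\val P(u)<\gamma+p^m$. Take the neighbourhood provided by the inductive hypothesis for $k-1$ and $N+p^m$. For $v$ in it,
\[
\val(P(v)-P(u))\ge\gamma+N+p^m>\val P(u)+N.\qedhere
\]
\end{proof}

\begin{proposition}\label{transfer}
Let $u$ be generic. Every sentence of $L_{\{p\}}$ that holds in $G_u$ holds in $G_v$ for all $v$ sufficiently close to $u$.
\end{proposition}

\begin{proof}
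Let $\mathcal{M}_v$ be the two-sorted structure consisting of the group $K$ with its power maps, the additive group $R$, and the action $K\times R\to R$ given by $v$. By Lemma \ref{uniform}, this action is faithful for $v$ near $u$. Then the $L_{\{p\}}$-structure $G_v$ is interpreted in $\mathcal{M}_v$ by formulae independent of $v$. Indeed $(x,g)^\lambda=(y,g^\lambda)$, where $y=\lambda x$ if $g=1$, and otherwise $y$ is determined by
\[
(g(v)-1)y=(g^\lambda(v)-1)x.
\]
So it suffices to compare $\mathcal{M}_u$ with $\mathcal{M}_v$.

For $\ol x,\ol x'\in R^n$, put $x_0=x_0'=1$, and write $\ol x\approx_k\ol x'$ if
\[
\val\Big(\sum_{i=0}^nP_i(u)x_i\Big)=\val\Big(\sum_{i=0}^nP_i(v)x_i'\Big)
\]
for all $P_0,\ldots,P_n$ of length at most $k$.

\medskip\noindent\textbf{Claim.} \emph{If $\ol x\approx_{2k^2}\ol x'$, then for each $x\in R$ there is an $x'\in R$ with $(\ol x,x)\approx_k(\ol x',x')$, and vice versa.}

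\medskip For $Q\ne0$ and $P_0,\ldots,P_n$, all of length at most $k$, the elements $Q(u)$ and $Q(v)$ have the same finite valuation. Consider the points
\[
z=-\sum P_i(u)x_i/Q(u),\qquad z'=-\sum P_i(v)x_i'/Q(v)
\]
of $\F_p((t))$. The difference of two such points has a numerator whose coefficients have length at most $2k^2$. So $z\mapsto z'$ is a well-defined isometry $Z\to Z'$ between subsets of $\F_p((t))$, and it fixes $0$. We extend it to the point $x$.

If $x$ lies in the closure of $Z$, we extend by continuity. Otherwise $\val(x-z)$ attains a maximum $\gamma$ at some $z_0\in Z$. Then $Z$ misses one of the $p$ cosets of $t^{\gamma+1}R$ in $z_0+t^\gamma R$, namely that of $x$. So $Z'$ misses one of the $p$ cosets in $z_0'+t^\gamma R$, and we take $x'$ in it.

In both cases $\val(x'-z')=\val(x-z)$ for all $z\in Z$. Taking $z=0$ shows that $x'\in R$, and multiplying by $Q(u)$ and $Q(v)$ gives $(\ol x,x)\approx_k(\ol x',x')$. The other direction is symmetric, so the claim is proved.

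\medskip It follows by induction that for each formula $\phi$ there is a $k$, independent of $v$, such that $\ol x\approx_k\ol x'$ implies
\[
\mathcal{M}_u\models\phi(\ol g,\ol x)\iff\mathcal{M}_v\models\phi(\ol g,\ol x')
\]
for all tuples $\ol g$ in $K$. To see this, note that an atomic formula either concerns $K$ alone or has the form $\sum P_ix_i=0$, with the lengths of the $P_i$ bounded in terms of $\phi$. For a quantifier over $K$ we use the same witness on both sides, and for a quantifier over $R$ we use the claim.

Finally, the empty tuples are related by $\approx_k$ for all $v$ near $u$, by Lemma \ref{uniform} with $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
Let $x\mapsto\tilde x$ be the automorphism of $R$ that inverts $1+t$. The endomorphism $u\mapsto u\tilde u$ of the torsion-free group $1+tR$ is non-trivial, as one sees by taking $u=1+t\tilde t$. So its kernel has measure zero. By Lemma \ref{generic} we may choose a generic $u$ with $u\tilde u\ne1$. We consider only those $v$ near $u$ for which $v\tilde v\ne1$ and $K$ acts faithfully.

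Each such $G_v$ is finitely presented (compare King \cite{K}). Indeed, the coinvariants $(R\,\widehat\otimes\,R)_K=R/(v\tilde v-1)$ are finite, and so are $H_0(K,R)$ and $H_1(K,R)$. Since $H_2(R,\F_p)$ is an extension of $R\,\widehat\wedge\,R$ by $R$, the Hochschild--Serre spectral sequence shows that $H_2(G_v,\F_p)$ is finite.

By Proposition \ref{transfer}, it remains to find $v$ arbitrarily close to $u$ with $G_v\not\cong G_u$. The subgroup $R$ is the centralizer of $G_v'$. So an isomorphism $G_u\to G_v$ induces an element $\theta$ of $\mathrm{Aut}(K)=\mathrm{GL}_2(\Z_p)$ with $\theta(I_u)=I_v$, where $I_v$ is the kernel of $\F_p[[K]]\to R$. The image of $I_v$ in $\F_p[K/K^{p^n}]$ determines $v$ modulo $t^{p^n}$, and the image of $\theta(I_u)$ depends only on $\theta$ modulo $p^n$. Hence the $v$ with $G_v\cong G_u$ occupy at most $p^{4n}$ residue classes modulo $t^{p^n}$. The neighbourhood $u+t^cR$ contains $p^{p^n-c}$ such classes, which is more when $n$ is large.
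\end{proof}

\end{document}
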